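# The Dilepton Spectrum of 3–Body Neutralino Decays as a Complete Probe of CP Violation in the Neutralino System

Claude

*Autonomous unpublished manuscript*

**Abstract**

Steep S–wave behavior at both the threshold of $e^+e^-\to\tilde\chi^0_i\tilde\chi^0_j$ and the end point of $\tilde\chi^0_i\to\tilde\chi^0_j f\bar f$ is a known signal of CP violation. This test needs two measurements, and it can miss CP violation that is present. We prove that, at tree level, the invariant mass spectrum of the decay alone gives a necessary and sufficient criterion. With $Z$ exchange and any finite number of off–shell sfermions, no CP–invariant choice of masses and couplings reproduces the spectrum of a CP–violating transition on any interval. For heavy sfermions the criterion reduces to two explicit combinations of four weighted bins. One is a positive definite form in the imaginary parts of the couplings and the other in the real parts, so CP is violated exactly when both are non–zero. For one sfermion per chirality, the corrections from finite sfermion masses are bounded uniformly in the couplings.

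## 1 Introduction

Soft supersymmetry breaking introduces CP phases which could supply the additional CP violation needed for baryogenesis. Electric dipole moments constrain these phases severely [1], but the constraints involve many parameters outside the neutralino sector and weaken when the sfermions are heavy. A collider test of CP invariance in the neutralino system should therefore rely as little as possible on knowledge of the sfermions.

Several tests are available. CP–odd triple products give direct evidence, but require spin information and, in most cases, reconstructed rest frames [2, 3]. Among the CP–even probes, the threshold curves of three non–diagonal neutralino pairs can be compared [4, 5]. Choi [6] showed that one pair is enough if its production and its 3–body decay are both observed, since CP invariance forbids an S–wave at the threshold together with an S–wave at the end point. When the decay to a real $Z$ boson is open, the $Z$ polarization measures the phase of the $Z\tilde\chi^0_i\tilde\chi^0_j$ coupling [7], and this method has been developed for general spins [8].

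The 3–body dilepton spectrum itself is known to depend on the phases [9] and, at its end point, on the relative CP parity [2]. Its shape has also been used to discriminate spins, by fits [10] and through its polynomial form for heavy mediators [11]. However, $Z$–slepton interference changes the shape drastically even when CP is conserved [12], and different parameter points can give similar shapes [13]. To our knowledge, it has not been established whether such effects can imitate a CP phase.

We show here that they cannot do so exactly. The invariant mass spectrum of
$$
\tilde\chi^0_i\to\tilde\chi^0_j\,f\bar f
$$
decides by itself whether this transition violates CP. This improves on the criterion of Ref. [6] in three respects: no threshold scan is needed, the condition is necessary as well as sufficient, and limiting power laws are replaced by contents of finite bins. The spectrum does not depend on how $\tilde\chi^0_i$ was produced [2], so the test is not tied to $e^+e^-$ collisions. [As in Ref. [6], we work at tree level, neglect the fermion masses and left–right sfermion mixing, and take the sfermions heavier than $\tilde\chi^0_i$. The natural choices are $f=e,\mu$.]

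Section 2 fixes the couplings and their CP properties. In Sec. 3 we prove the criterion for arbitrary sfermion masses, derive the four–bin sum rules, bound their corrections and give a numerical example. Section 4 contains the conclusions.

## 2 Neutralino Mixing and Couplings

The complex symmetric neutralino mass matrix is diagonalized by a unitary matrix, $N^*\mathcal M N^\dagger={\rm diag}(m_1,m_2,\dots)$. We allow any number of neutralinos and consider a pair with $m_i>m_j>0$.

Let $\alpha$ label the non–interfering channels included in the spectrum, that is, the flavor and chirality of $f$. In each channel the decay proceeds through $Z$ exchange and the exchange of finitely many sfermions, whose distinct masses are $\tilde m_k$. We also allow a current–current contact term, which represents very heavy sfermions or vector bosons. The corresponding couplings are denoted by $g_{\alpha\mu}$ with $\mu=Z,k,0$. Couplings of degenerate sfermions in one channel are added.

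In the minimal supersymmetric model (MSSM) there is one slepton per channel. Up to real factors and a complex conjugation of a whole channel, the couplings for $Z$, $\tilde\ell_R$ and $\tilde\ell_L$ exchange are [2]
$$
N_{i3}N^*_{j3}-N_{i4}N^*_{j4},\qquad N_{i1}N^*_{j1},\qquad (c_WN_{i2}+s_WN_{i1})(c_WN_{j2}+s_WN_{j1})^* .
\tag{1}
$$
We shall not use this special form.

The Majorana masses fix the phases of the fields up to signs, so the real and imaginary parts of the couplings are separately meaningful. The amplitudes obey the CP relations precisely when all $g_{\alpha\mu}$ are real (equal CP parities) or all are imaginary (opposite CP parities) [2]. Define the positive semidefinite matrices
$$
C^+_{\mu\nu}=\sum_\alpha {\rm Re}\,g_{\alpha\mu}\,{\rm Re}\,g_{\alpha\nu},\qquad
C^-_{\mu\nu}=\sum_\alpha {\rm Im}\,g_{\alpha\mu}\,{\rm Im}\,g_{\alpha\nu}.
\tag{2}
$$
The transition violates CP if and only if $C^+\ne0$ and $C^-\neq0$. If either matrix vanishes, no tree–level observable of this transition shows CP violation. A test that recognizes this condition is therefore complete.

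## 3 Invariant Mass Spectrum and CP Sum Rules

Let $m_\pm=m_i\pm m_j$ and
$$
r=\frac{m_-^2}{m_+^2},\qquad x=\frac{m_{ff}^2}{m_-^2},\qquad \rho=\sqrt{(1-x)(1-rx)},\qquad \bar\tau=\sqrt r\,x .
\tag{3}
$$
The Mandelstam variables $t$ and $u$ are traded for
$$
\tau=\frac{m_i^2+m_j^2-2t}{m_+m_-}=\bar\tau-y,\qquad
\tau'=\frac{m_i^2+m_j^2-2u}{m_+m_-}=\bar\tau+y .
\tag{4}
$$
Here $y=\rho\cos\theta$, and $\theta$ is the decay angle in the $f\bar f$ rest frame. In the decay region $0\le x\le1$ and $|\tau|,|\tau'|\le1$. With real constants absorbed into the couplings, the propagators are
$$
e_Z=\frac1{1-\zeta x},\qquad e_0=1,\qquad e_k=\frac1{b_k+\tau},
\tag{5}
$$
where $\zeta=m_-^2/(m_Z^2-im_Z\Gamma_Z)$ and $b_k=(2\tilde m_k^2-m_i^2-m_j^2)/m_+m_->1$. The width $\Gamma_Z$ may be set to zero if $m_-<m_Z$.

The two bilinear charges of channel $\alpha$ are $a_\alpha=\sum_\mu g_{\alpha\mu}e_\mu(\tau)$ and $-a'_\alpha$, with $a'_\alpha=\sum_\mu g^*_{\alpha\mu}e_\mu(\tau')$. The known spin–summed squared amplitude, Eqs. (8), (12) and (13) of Ref. [2], is then proportional to
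$$
\sum_\alpha\Big[(1-\tau^2)|a_\alpha|^2+(1-\tau'^2)|a'_\alpha|^2+2(1-r)\,x\,{\rm Re}(a_\alpha a_\alpha'^*)\Big].
\tag{6}
$$
Let $\langle\cdots\rangle$ be the average over $\cos\theta$. It is symmetric under $\tau\leftrightarrow\tau'$, which removes all products of a real and an imaginary part of the couplings. Hence
$$
\frac{d\Gamma}{dx}\propto\rho\,R(x),\qquad R=\sum_{\mu\nu}\left(C^+_{\mu\nu}B^+_{\mu\nu}+C^-_{\mu\nu}B^-_{\mu\nu}\right),
\tag{7}
$$
$$
B^\pm_{\mu\nu}=\tfrac32\,{\rm Re}\Big\langle(1-\tau^2)\,e_\mu(\tau)e^*_\nu(\tau)\pm(1-r)\,x\,e_\mu(\tau)e^*_\nu(\tau')\Big\rangle .
\tag{8}
$$
For the contact term, $B^\pm_{00}=K_\pm$ are the familiar axial–vector and vector factors
$$
K_+=(1-rx)(1+2x),\qquad K_-=(1-x)(1+2rx).
\tag{9}
$$

The function $R$ is even in $\rho$. Moreover, $b_k+\tau$ never vanishes for $x>0$, because $|\tau|\le 1$ for $x\le1$ and ${\rm Re}\,\tau>0$ for $x>1$. Thus $R$ continues meromorphically along the whole positive axis. For $f=e$, crossing gives the production cross section $\sigma\propto-\rho R/x^2$ at $x>1/r$.

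At the end point $x=1$ only $C^+$ contributes to $R$, and at the threshold $x=1/r$ only $C^-$ does. The criterion of Ref. [6] says that $R(1)R(1/r)\neq0$ implies CP violation. We shall prove two stronger statements for the theories of Sec. 2.

> **(i)** The spectrum of a CP–violating transition is not proportional, on any interval of $m_{ff}$, to the spectrum of a CP–invariant one. The two theories may differ in their neutralino masses, in the number and masses of their sfermions, and in all couplings.
>
> **(ii)** For given masses and a sufficiently fine binning of any interval, there are two linear combinations $T_\pm$ of the bin contents, with coupling–independent coefficients, such that
> $$T_\pm={\rm tr}\,(H_\pm C^\mp)\tag{10}$$
> with positive definite matrices $H_\pm$. The transition violates CP if and only if $T_+T_->0$.

Both follow from a lemma.

> **Lemma.** Let $C^+$ and $C^-$ in Eq. (7) be arbitrary real symmetric matrices, one of which is positive semidefinite. If $R$ vanishes on an interval, that matrix is zero.

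To prove it, put $U=C^++C^-$, $V=C^+-C^-$ and $E={\rm Re}\,e_Z$. Write the average as $(2\rho)^{-1}\int_{\bar\tau-\rho}^{\bar\tau+\rho}d\tau$, with $\tau'=2\bar\tau-\tau$. Partial fractions in $\tau$ give
$$
\tfrac23\,\rho R=\sum_k c_kL_k+\rho\left[Y-\sum_k\frac{U_{kk}}{1-x/\bar x_k}\right].
\tag{11}
$$
Here $Y$ is a polynomial in $x$, $E$ and $|e_Z|^2$, and
$$
L_k=\ln\frac{b_k+\bar\tau+\rho}{b_k+\bar\tau-\rho}=\ln\frac{(b_k+\bar\tau+\rho)^2}{(b_k^2-1)(1-x/\bar x_k)},\qquad
\bar x_k=-\frac{b_k^2-1}{1+r+2\sqrt r\,b_k},
\tag{12}
$$
$$
\begin{aligned}
c_k={}&b_kU_{kk}+(1-b_k^2)\left[\sum_{l\ne k}\frac{U_{kl}}{b_l-b_k}+U_{k0}+U_{kZ}E\right]\\
&+(1-r)\,x\left[\sum_l\frac{V_{kl}}{b_k+b_l+2\sqrt r\,x}+V_{k0}+V_{kZ}E\right].
\end{aligned}
\tag{13}
$$
The indices $k,l$ run over sfermions only. The functions $E$ and $|e_Z|^2$ are rational in $x$ and have no poles on the negative axis.

The points $\bar x_k$ are negative, and they are distinct because $|\bar x_k|$ increases with $b_k$. On the negative axis $\rho$ is analytic and exceeds $|\bar\tau|$, so the only singularity of $L_k$ there is the branch point $\bar x_k$. Continue the identity $R=0$ to negative $x$ and once around $\bar x_k$. The only change is a shift of $L_k$ by $\pm2\pi i$, so $c_k\equiv0$ for every $k$.

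The square bracket in Eq. (11) must then vanish too, and its pole at $\bar x_k$ gives $U_{kk}=0$. The distinct poles of $c_k$ at $x=-(b_k+b_l)/2\sqrt r$ give $V_{kl}=0$ for all $l$. The growth of $c_k$ at large $x$ gives $V_{k0}=0$. In particular, $C^+_{kk}=C^-_{kk}=0$.

In a positive semidefinite matrix, a vanishing diagonal entry forces the whole row to vanish. Therefore $U_{k\mu}=\pm V_{k\mu}$ for all $\mu$, and so $U_{kl}=U_{k0}=0$. The condition $c_k(0)=0$ now reads $U_{kZ}=0$, whence also $V_{kZ}=0$. All entries of $C^\pm$ with a sfermion index vanish, and we are left with
$$
|1-\zeta x|^2R=P_+K_++P_-K_-,
\tag{14}
$$
$$
P_\pm=C^\pm_{ZZ}+2C^\pm_{Z0}\,{\rm Re}(1-\zeta x)+C^\pm_{00}|1-\zeta x|^2 .
\tag{15}
$$

Suppose that $C^-$ is the semidefinite matrix. Then $P_-$ is a sum of terms $|z+z_0(1-\zeta x)|^2$ with real $z,z_0$. Since $K_+$ and $K_-$ have no common zero, $R\equiv0$ forces $P_-$ to vanish at both zeros of $K_+$. A linear function with two zeros vanishes identically, so every $z$ and $z_0$ is zero and $C^-=0$. The same argument applies to $C^+$. This proves the lemma.

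For statement (i), suppose that the two spectra agree on an interval, after rescaling the couplings of one theory. As a function of $s=m_{ff}^2$, the square of each spectrum is a constant times $(m_-^2-s)(m_+^2-s)R^2$, and $R\not\equiv0$ by the lemma. This function is meromorphic along the positive axis, and its only zeros of odd order there are $m_\pm^2$. The two theories thus have the same neutralino masses.

Now merge their lists of sfermion masses and subtract the two expressions (7). If the CP–invariant theory has equal parities, its $C^-$ is zero. The difference then contains the positive semidefinite $C^-$ of the CP–violating theory, which must vanish by the lemma. This is a contradiction. Opposite parities are excluded in the same way through $C^+$.

For statement (ii), consider the finite–dimensional space spanned by the functions $\rho B^\pm_{\mu\nu}$. The spectra with $C^+=0$, $C^-\ge0$ and ${\rm tr}\,C^-=1$ form a compact convex set. By the lemma, this set does not meet the subspace spanned by the $\rho B^+_{\mu\nu}$. Hence some linear functional vanishes on the subspace and is strictly positive on the set.

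For a sufficiently fine binning, no non–zero function in the space has all its bin integrals equal to zero. Every linear functional is then a combination of bin contents. This gives $T_+$, and $T_-$ is obtained likewise. Because $R$ is meromorphic, (i) and (ii) also hold for the production cross section on any energy interval. Either of the two distributions used in Ref. [6] thus suffices alone.

For heavy sfermions the combinations $T_\pm$ can be given explicitly. All sfermion exchanges then merge into the contact term, and Eq. (14) applies with non–negative quadratic polynomials $P_\pm$. Define
$$
F_\pm=\frac{|1-\zeta x|^2R}{K_\pm}\;\propto\;\frac{|1-\zeta x|^2}{\rho K_\pm}\,\frac{d\Gamma}{dx}.
\tag{16}
$$
Divide a window $[x_0,x_0+d]\subset[0,1]$ into four equal bins. For $F_-$ the window must end below $x=1$. Let $N^\pm_n$ be the integral of $F_\pm$ over bin $n$. Up to normalization, this is the number of events in the bin, each counted with the known weight $|1-\zeta x|^2/\rho K_\pm$. We take
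$$
T_\pm=\pm\left(N^\pm_1-3N^\pm_2+3N^\pm_3-N^\pm_4\right),\qquad
\mathcal A_\pm=\frac{T_\pm}{N^\pm_1+N^\pm_2+N^\pm_3+N^\pm_4}.
\tag{17}
$$

The combination in parentheses is a third difference, so it annihilates quadratic polynomials. On a pole $1/(x-x_*)$ outside the window it takes the value
$$
\Lambda(x_*)=\int_{[0,d/4]^4}\frac{6\,d^4\xi}{(x_0+\xi_1+\dots+\xi_4-x_*)^4}=\ln\frac{u_1^4u_3^4}{u_0u_2^6u_4}>0,
\tag{18}
$$
where $u_n=|x_0+nd/4-x_*|$.

The zeros of $K_-$ and $K_+$ interlace, $-1/2r<-1/2<1<1/r$. As a result, the two residues of $K_\mp/K_\pm$ have the same sign:
$$
\frac{K_-}{K_+}=1+\frac{3(1-r)}{2+r}\left[\frac1{2(x+1/2)}+\frac1{r(x-1/r)}\right],
$$
$$
\frac{K_+}{K_-}=1-\frac{3(1-r)}{1+2r}\left[\frac1{x-1}+\frac1{2r(x+1/2r)}\right].
\tag{19}
$$
Thus $F_\pm=P_\pm+P_\mp K_\mp/K_\pm$ is a quadratic polynomial plus two simple poles, and we obtain the sum rules
$$
T_+=\frac{3(1-r)}{2+r}\left[\frac12\,\Lambda\!\left(-\tfrac12\right)P_-\!\left(-\tfrac12\right)+\frac1r\,\Lambda\!\left(\tfrac1r\right)P_-\!\left(\tfrac1r\right)\right],
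\tag{20}
$$
$$
T_-=\frac{3(1-r)}{1+2r}\left[\Lambda(1)\,P_+(1)+\frac1{2r}\,\Lambda\!\left(-\tfrac1{2r}\right)P_+\!\left(-\tfrac1{2r}\right)\right].
\tag{21}
$$
Every term is non–negative, and $P_\mp$ vanishes at two points only if $C^\mp=0$. Consequently, **CP is violated if and only if $\mathcal A_+>0$ and $\mathcal A_->0$**, whatever the interference between the $Z$ and contact amplitudes.

The quantities $P_-(1/r)$ and $P_+(1)$ are proportional to the S–wave coefficients of Ref. [6] for production and decay. Whenever that test signals CP violation, so do Eqs. (20) and (21). The converse fails. For $\Gamma_Z=0$, take ${\rm Im}\,g_{\alpha Z}=-(1-\zeta/r)\,{\rm Im}\,g_{\alpha0}\ne0$ in each channel, with generic real parts. Production then starts in a P–wave and the decay ends in an S–wave, as for equal CP parities, yet $T_+T_->0$.

It is noteworthy that the role of the distant threshold $x=1/r$ is largely taken over by the zero of $K_+$ at $x=-1/2$. This point is unphysical, but it lies close to the measured region.

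We next bound the effect of finite sfermion masses on the four–bin test. The bound must hold even when the $Z$ and sfermion amplitudes nearly cancel, as they can [12]. Let $m_-<m_Z$, and consider theories with at most one sfermion per channel and no additional contact term, such as the MSSM. Put
$$
\eta=\max_k\frac1{b_k},\qquad \epsilon=\frac{2\sqrt3\,\eta\,(1+4\eta)}{|\zeta|\,d},
\tag{22}
$$
and assume $\eta\le1/10$ and $\epsilon<1$.

> **(iii)** If CP is conserved with equal (upper sign) or opposite (lower sign) parities, then for all values of the couplings
> $$|\mathcal A_\pm|\le\frac{3\epsilon}{(1-\epsilon)^2}\left(\sqrt r+8\eta+\frac\epsilon2\right).\tag{23}$$

For a large lightest sfermion mass $\tilde m$, the right–hand side behaves as $3\sqrt3\,m_Z^2/(d\,\tilde m^2)$. If $\mathcal A_+$ and $\mathcal A_-$ both exceed their bounds, CP is violated, and only a lower limit on $\tilde m$ is needed.

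To prove (iii), fix $x$ and regard $B^\pm/K_\pm$ as a scalar product $(\cdot\,,\cdot)$ on real functions of $\tau$. With $\varphi_{e,o}=[\varphi(\tau)\pm\varphi(\tau')]/2$, the associated norm is
$$
\|\varphi\|^2=\frac{\langle\kappa_\pm\varphi_e^2+\kappa_\mp\varphi_o^2+4\bar\tau y\,\varphi_e\varphi_o\rangle}{\langle\kappa_\pm\rangle},\qquad
\kappa_\pm=1-\bar\tau^2-y^2\pm(1-r)x .
\tag{24}
$$
Here $\langle\kappa_\pm\rangle=\frac23K_\pm$ and $\|1\|=1$. The form is non–negative, since $\kappa_+\ge2x(1-rx)$ and $\kappa_-\ge2rx(1-x)$ imply $\kappa_+\kappa_-\ge4\bar\tau^2y^2$. Using $\langle y^2\rangle=\rho^2/3$ and $\langle y^4\rangle=\rho^4/5$, we find
$$
\frac{\langle y^2\kappa_-\rangle}{\langle\kappa_+\rangle}=\frac{(1-x)^2(1+4rx)}{5(1+2x)},\qquad
\frac{\langle y^2\kappa_+\rangle}{\langle\kappa_-\rangle}=\frac{(1-rx)^2(1+4x)}{5(1+2rx)} .
\tag{25}
$$
Both ratios are at most $1-rx\le1-\bar\tau^2$. Inserting $\tau_e=\bar\tau$ and $\tau_o=-y$ gives
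$$
\|\tau\|\le1,\qquad 0\le(1,\tau)=\bar\tau\left(1-\rho^2/K_\pm\right)\le\sqrt r .
\tag{26}
$$
For a general function, $|\varphi_o|\le|y|\max|d\varphi/d\tau|$. The triangle inequality for the even and odd parts then gives $\|\varphi\|\le\max|\varphi|+\max|d\varphi/d\tau|$, with maxima over $|\tau|\le1$.

For the sfermion $k$ of a given channel, let $\psi=\tau/(1+\tau/b_k)$. The last estimate yields
$$
\|\psi-\tau\|\le\frac\eta{1-\eta}+\frac1{(1-\eta)^2}-1\le4\eta ,
$$
and therefore
$$
\left|(1,\psi)-\tfrac12\sqrt r\right|\le\tfrac12\sqrt r+4\eta,\qquad \|\psi\|\le1+4\eta .
\tag{27}
$$

After removing a common factor $i$ for opposite parities, the couplings are real. Writing $\hat g=g_{\alpha k}/b_k$, we have
$$
(1-\zeta x)\,a_\alpha=h+v\,\psi,\qquad h=g_{\alpha Z}+\hat g\,(1-\zeta x),\qquad v=-\frac{\hat g}{b_k}(1-\zeta x),
\tag{28}
$$
$$
F_\pm=\sum_\alpha\Big[|h|^2+2\,{\rm Re}(hv^*)\,(1,\psi)+|v|^2\|\psi\|^2\Big].
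\tag{29}
$$
Let $\bar h^2$ be the mean of $|h|^2$ over the window. Since $h$ is linear in $x$ with slope $-\zeta\hat g$, we have $\bar h^2\ge|\zeta\hat g|^2d^2/12$, however closely the two amplitudes cancel. Together with $|1-\zeta x|\le1$, this gives $|v|\le\epsilon\bar h/(1+4\eta)$.

Replace $(1,\psi)$ by $\sqrt r/2$ and $\|\psi\|^2$ by $(1+4\eta)^2/2$ in Eq. (29). The result is a quadratic polynomial, which drops out of $T_\pm$. The remainder is bounded by Eq. (27), and no coefficient in Eq. (17) exceeds 3 in modulus. Hence
$$
|T_\pm|\le3d\left[\epsilon(\sqrt r+8\eta)+\tfrac12\epsilon^2\right]\sum_\alpha\bar h^2 .
\tag{30}
$$
The triangle inequality, applied to $h+v\psi$ over the window, also gives $\sum_nN^\pm_n\ge d(1-\epsilon)^2\sum_\alpha\bar h^2$. Dividing the two estimates proves Eq. (23).

As an illustration we evaluate these formulas for
$$
m_i=140\ {\rm GeV},\qquad m_j=100\ {\rm GeV},\qquad r=1/36,\qquad|\zeta|=0.192 .
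\tag{31}
$$
We use the window $[0,1]$ for $\mathcal A_+$ and $[0,4/5]$ for $\mathcal A_-$. Then $\Lambda(-\frac12)=\ln(16875/16384)$ and $\Lambda(1)=\ln(4096/3645)$, respectively. Suppose that the decay is mediated by a $Z$ coupling of phase $\phi$, so that $P_+\propto\cos^2\phi$ and $P_-\propto\sin^2\phi$. Equations (19)–(21) give
$$
\mathcal A_+=\frac{0.0212\tan^2\phi}{1+0.331\tan^2\phi},\qquad
\mathcal A_-=\frac{0.322}{3.08+0.8\tan^2\phi}.
\tag{32}
$$
At $\phi=\pi/4$ these are $0.016$ and $0.083$.

By Eq. (23), every CP–invariant MSSM point with these neutralino masses and sleptons above 5 TeV has either $|\mathcal A_+|<0.0018$ or $|\mathcal A_-|<0.0023$. For $17^\circ\le\phi\le85^\circ$, the values (32) lie outside both ranges, so no tuning of the $Z$–slepton interference reproduces them.

This generality is paid for in statistics. With roughly uniform weights and bin populations, $n$ events give an error of about $\sqrt{5/n}$ on $\mathcal A_+$. A $3\sigma$ effect at $\phi=\pi/4$ then needs of order $2\times10^5$ decays. This is only an estimate, and we have performed no simulation. Acceptance, backgrounds and radiative corrections would have to be controlled at the per mille level. Where a threshold scan is possible, it may remain the cheaper measurement.

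## 4 Conclusions

We have proved that the tree–level invariant mass spectrum of $\tilde\chi^0_i\to\tilde\chi^0_jf\bar f$ determines whether the transition violates CP. The result holds for any number of neutralinos and off–shell sfermions and assumes no knowledge of their masses. It replaces the sufficient production–decay criterion of Ref. [6] by a necessary and sufficient one based on the decay alone.

For heavy sfermions, the test consists of the two positive sum rules (20) and (21), with mass corrections controlled by Eq. (23). For light sfermions of known mass, exact sum rules of the same type exist by statement (ii). For light sfermions of unknown mass, statement (i) guarantees uniqueness but gives no lower bound on the experimental sensitivity. Loop corrections and decays through on–shell sfermions are not covered.
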